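# The maximum number of runs in a randomly evolving sequence: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zeros of a string of length $n$ are changed to ones in random order. Janson proved that the maximum number of runs of ones is asymptotically normal, with a correction of order $n^{1/3}$ given by Brownian motion with parabolic drift. We derive both results, and his functional limit theorem, from one Skorokhod embedding of a discrete martingale. The proof uses no central limit theorem and no tightness argument. It also gives a power-saving error term in every $L^p$.

## 1. Introduction

Start with a string of $n$ zeros and change them to ones, one at a time, in uniformly random order. Let $X_m$ be the number of runs of ones after $m$ changes, and let $X^*=\max_m X_m$. For a standard two-sided Brownian motion $B$, put
$$V=\max_{y\in\mathbb R}\bigl(B(y)-y^2/2\bigr).$$

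The problem goes back to af Hällström [1], who showed that $\mathbb EX^*/n$ has a limit in $[1/4,1/3]$. The best results I know of are the following.

**Theorem 1** (Janson [6, Theorems 1.1–1.3]). *As $n\to\infty$:*

**(a)** *$n^{-1/2}(X^*-n/4)\to N(0,1/16)$ in distribution, with convergence of all moments.*

**(b)** *$n^{-1/3}(X^*-X_{\lceil n/2\rceil})\to V/2$ in distribution, and*
$$\mathbb EX^*=\mathbb EX_{\lceil n/2\rceil}+\tfrac12 n^{1/3}\,\mathbb EV+o(n^{1/3})=\tfrac14n+\tfrac12 n^{1/3}\,\mathbb EV+o(n^{1/3}).$$

**(c)** *$n^{-1/2}\bigl(X_{\lfloor nt\rfloor}-nt(1-t)\bigr)$ converges in distribution in $D[0,1]$ to a continuous centred Gaussian process with covariance $s^2(1-t)^2$ for $s\le t$.*

Janson's proof randomizes time and decomposes the process into two orthogonal parts. It applies a continuous-time martingale functional limit theorem on two different scales, treats the endpoint by time reversal, and then removes the randomization. The moments need separate arguments. Part (b) also needs a splitting into five intervals, a dyadic maximal inequality and an interchange of limits.

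### What is new

We replace all these steps by one coupling. Its error is about $n^{1/4}$. Since this is smaller than both $n^{1/2}$ and $n^{1/3}$, the same approximation serves on both scales.

Let $W$ be a standard two-sided Brownian motion, and set
$$\phi(t)=\frac{t^2}{(1-t)^2},\qquad Z(t)=(1-t)^2\,W(\phi(t))\quad(0\le t<1),\qquad Z(1)=0.$$
The process $Z$ has the covariance in (c). It is continuous at $1$ because $Z(t)=t^2W(\phi(t))/\phi(t)$ for $0<t<1$.

**Theorem 2.** *For each large $n$, the evolving string can be constructed together with $W$, and with a random variable $V_n$ having exactly the law of $V$, so that*
$$X_m=nt(1-t)+\sqrt n\,Z(t)+R_m\qquad(t=m/n,\ 0\le m\le n),\tag{1}$$
$$X^*=\tfrac14n+\tfrac14\sqrt n\,W(1)+\tfrac12n^{1/3}V_n+R,\tag{2}$$
*where $|R|+\max_m|R_m|$ has $L^p$ norm $O(n^{1/4}\log^4n)$ for every fixed $p<\infty$.*

Theorem 1 follows in a few lines (Section 4). We also obtain convergence of all moments in (b), asymptotic independence of the variables in (a) and (b), and the sharper expansion
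$$\mathbb EX^*=\tfrac14n+\tfrac12 n^{1/3}\,\mathbb EV+O(n^{1/4}\log^4n).\tag{3}$$
I do not claim that the exponent $1/4$ is optimal.

### Sources of the ideas

The embedding is due to Skorokhod [8], and its use for martingales to Strassen [9]. Janson and Kersting [7, Section 2] use a discrete martingale of the same form as ours, and the same representation of $Z$, to sketch the analogue of (c) for a closely related urn. Their sketch relies on the martingale functional limit theorem and time reversal, and does not treat the maximum. Approximating a maximum by that of Brownian motion minus a parabola goes back to Daniels, Barbour, and Daniels and Skyrme [2–5].

## 2. Three standard tools

Throughout, $n$ is large and $\ell=\log^2n$. An event is *negligible* if its probability is $O(n^{-A})$ for every $A$. A union of polynomially many events, each of probability $O(e^{-\ell})$ uniformly, is negligible.

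The following facts do not involve the model. We include their short proofs.

**Lemma 3 (concentration).** *Let $\delta_1,\dots,\delta_m$, with $m\le n$, be martingale differences such that $\mathbb E(e^{|\delta_j|/b}\mid\mathcal F_{j-1})\le20$ for a deterministic $b>0$. Then*
$$\mathbb P\bigl(|\delta_1+\dots+\delta_m|>\ell b\sqrt n\bigr)\le2e^{20-\ell}.$$

*Proof.* For $|\lambda|\le1$ we have $e^{\lambda x}\le1+\lambda x+\lambda^2e^{|x|}$. With $\lambda=\pm n^{-1/2}$, successive conditioning gives $\mathbb E\exp(\lambda\sum_j\delta_j/b)\le(1+20/n)^m\le e^{20}$. Apply Markov's inequality. ∎

**Lemma 4 (Skorokhod embedding).** *Let $\mu$ be a centred law with finite support in $[-c,c]$. Using independent auxiliary randomness, one can define a stopping time $\tau$ such that*
$$W(\tau)\sim\mu,\qquad \mathbb E\tau=\operatorname{Var}\mu,\qquad \mathbb E\,e^{|\tau-\mathbb E\tau|/c^2}\le20.$$

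*Proof.* By induction on the size of its support, $\mu$ is a mixture of centred laws on at most two points. Sample a component of the mixture and stop $W$ when it hits the support of that component. Optional stopping for $W(s)$ and $W(s)^2-s$ gives the first two claims. Moreover, $\mathbb E\tau\le c^2$, and $\tau$ is at most the exit time $\theta$ from $(-c,c)$. The classical formula $\mathbb Ee^{\theta/c^2}=1/\cos\sqrt2<7$ gives the last claim, since $7e<20$. ∎

**Lemma 5 (Brownian paths).**

**(i)** *Outside a negligible event, for all $s,s'\in[0,n^4]$,*
$$|W(s)-W(s')|\le2\ell\sqrt{|s-s'|+2/n}.$$

**(ii)** *$V$ has all moments. Outside a negligible event, every maximizer $y$ of $B(y)-y^2/2$ satisfies $|y|\le\ell$.*

*Proof.* (i) By the reflection principle, the oscillation of $W$ on an interval $I$ exceeds $2\ell\sqrt{|I|}$ with probability at most $2e^{-\ell^2/2}$. Take a union bound over the intervals with endpoints in $n^{-1}\mathbb Z\cap[0,n^4]$.

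(ii) Put $S=\sup_y(B(y)-|y|)$. The exponential martingale gives $\mathbb P(S\ge x)\le2e^{-2x}$. We have $0\le V\le S+\frac12$, and a maximizer satisfies $y^2/2\le B(y)\le|y|+S$. If $S\le\ell$, this forces $|y|\le\ell$. ∎

## 3. Proof of Theorem 2

In Steps 1–3, estimates written with $O(\cdot)$ have absolute constants and hold outside a negligible event, simultaneously for all values of the indices. We write
$$t=m/n,\qquad u=1-t,\qquad r=n-m,$$
so that $r$ is the number of zeros at time $m$.

### Step 1. The martingale

Bend the string into a circle, and let $m\le n-3$. For $d=2,3$, let $Y_{d,m}$ be the number of windows of $d$ consecutive sites that are all zero at time $m$. Let $\mathcal F_m$ be the history up to time $m$.

Each such window survives the next step with conditional probability $1-d/r$. Put
$$a_{d,m}=\prod_{j=0}^{m-1}\Bigl(1-\frac d{n-j}\Bigr)=\binom rd\Big/\binom nd.$$
Since $r\ge3$,
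$$\tfrac29u^d\le a_{d,m}\le u^d,\qquad a_{d,m}=u^d\bigl(1+O(1/r)\bigr).\tag{4}$$

Let $\xi_{d,j}$ be the number of all-zero windows destroyed at step $j$, minus its conditional mean given $\mathcal F_{j-1}$. Then $|\xi_{d,j}|\le d$ and $Y_{d,j}=(a_{d,j}/a_{d,j-1})Y_{d,j-1}-\xi_{d,j}$. As $Y_{d,0}=n$, this gives
$$Y_{d,m}=na_{d,m}-\sum_{j=1}^m\frac{a_{d,m}}{a_{d,j}}\,\xi_{d,j}.\tag{5}$$
For each fixed $m$, the summands are martingale differences bounded by $3$. Hence Lemma 3 and (4) give
$$Y_{d,m}=nu^d+O(\ell\sqrt n).\tag{6}$$

Write $a_m=a_{2,m}$ and define the martingale
$$M_m=\frac1{\sqrt n}\sum_{j=1}^m\frac{\xi_{2,j}}{a_j}.$$
On the circle, each zero is followed either by a zero or by the start of a run of ones. So the circle has $r-Y_{2,m}$ runs of ones, and cutting it changes this number by at most one. By (4) and (5),
$$X_m=ntu+\sqrt n\,a_mM_m+O(1).\tag{7}$$

We also need the conditional variances of $M$. The number of zero pairs destroyed at step $m+1$ is the number of zero neighbours of the chosen site, which is $0$, $1$ or $2$. Given $\mathcal F_m$, it has mean $2Y_{2,m}/r$, and it equals $2$ with probability $Y_{3,m}/r$. Since $0\le Y_{d,m}/r\le1$, (6) yields
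$$\operatorname{Var}(\xi_{2,m+1}\mid\mathcal F_m)=\frac{2Y_{2,m}}r+\frac{2Y_{3,m}}r-\frac{4Y_{2,m}^2}{r^2}=2tu+O\Bigl(\frac{\ell\sqrt n}r\Bigr).$$
Divide by $na_{m+1}^2$, and use (4) and $\phi'(t)=2t/u^3$. For $m\le n-4$ we obtain
$$v_m:=\operatorname{Var}(M_{m+1}-M_m\mid\mathcal F_m)=\frac{\phi'(t)}n+O\Bigl(\frac{\ell}{\sqrt n\,u^4\,r}\Bigr).\tag{8}$$

### Step 2. The embedding

We construct the string together with stopping times $0=T_0\le T_1\le\dots\le T_{n-3}$ such that
$$M_m=W(T_m).$$

Suppose $j$ steps have been constructed. Each remaining zero, if chosen next, would produce a known increment of $M$, and these increments average to $0$. Apply Lemma 4 to the law of the increment produced by a uniformly chosen zero, using the Brownian motion $W(T_j+\cdot)-W(T_j)$. By the strong Markov property, this Brownian motion is independent of the construction so far. Let $T_{j+1}-T_j$ be the resulting stopping time. Then choose the next site uniformly among the zeros that produce the increment $W(T_{j+1})-W(T_j)$.

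Given the first $j$ steps of the construction, the chosen site is uniform among all the zeros, and $T_{j+1}-T_j$ has mean $v_j$. Change the last three zeros in an independent uniform order. The string then has the correct law.

Fix $m\le n-3$. The first $m$ increments of $M$ are bounded by $c=2/(\sqrt n\,a_m)$. By Lemma 4, we may apply Lemma 3 to the martingale differences $T_{j+1}-T_j-v_j$, $j<m$, with $b=c^2=O(n^{-1}u^{-4})$. Thus
$$T_m=\sum_{j<m}v_j+O\bigl(\ell n^{-1/2}u^{-4}\bigr).$$
Now sum (8). Since $\phi'$ is increasing, its Riemann sum differs from $\phi(t)$ by at most $\phi'(t)/n\le2/(nu^3)$. For the error terms, use $1-j/n\ge u$ and $\sum_{j<m}1/(n-j)\le\ell$. We get
$$T_m=\phi(t)+O\bigl(\ell^2n^{-1/2}u^{-4}\bigr).$$

In particular, $T_m$ and $\phi(t)$ lie in $[0,n^4]$. Lemma 5(i) therefore gives
$$W(T_m)=W(\phi(t))+O\bigl(\ell^2n^{-1/4}u^{-2}\bigr),\qquad W(\phi(t))=O(\ell/u).$$
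Insert these in (7), using $a_m\le u^2$ and $a_m=u^2+O(u/n)$. The negative powers of $u$ cancel, leaving
$$X_m=ntu+\sqrt n\,Z(t)+O(\ell^2n^{1/4}).\tag{9}$$

The bound $W(\phi(t))=O(\ell/u)$ holds for every $m<n$, so $Z(t)=O(\ell u)$ for every $m\le n$. Hence (9) also holds for $m\ge n-2$, where $X_m$, $ntu$ and $\sqrt n\,Z(t)$ are all $O(1)$.

### Step 3. The maximum

Note that $\phi(\frac12)=1$ and $\phi'(\frac12)=8$. Define
$$H(h)=\tfrac14\sqrt n\,\bigl(W(1+8h)-W(1)\bigr)-nh^2,\qquad h\in\mathbb R.$$
The process $B_n(y)=\frac12n^{1/6}\bigl(W(1+4n^{-1/3}y)-W(1)\bigr)$ is a standard two-sided Brownian motion, and
$$H\bigl(\tfrac12n^{-1/3}y\bigr)=\tfrac12n^{1/3}\bigl(B_n(y)-y^2/2\bigr).$$
Thus $\max H=\frac12n^{1/3}V_n$, where $V_n:=\max_y(B_n(y)-y^2/2)$ has the law of $V$.

Put $\eta=\ell n^{-1/4}$. Outside a negligible event, both maxima are attained within distance $\eta$ of the centre:

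- By Lemma 5(ii), a maximizer of $H$ satisfies $|h|\le\ell n^{-1/3}\le\eta$.
- By (9) and $Z(t)=O(\ell)$, we have $X_m=n/4-n(t-\frac12)^2+O(\ell\sqrt n)$. Comparison with $X_{\lceil n/2\rceil}$ shows that a maximizing $m$ satisfies $(t-\frac12)^2=O(\ell n^{-1/2})=o(\eta^2)$.

For real $h$ with $|h|\le\eta$, take $m=\lceil n/2+nh\rceil$. Then
$$ntu=\tfrac14n-nh^2+O(1),\qquad u^2=\tfrac14+O(\eta),\qquad\phi(t)=1+8h+O(\eta^2).$$
Lemma 5(i) gives $Z(t)=\frac14W(1+8h)+O(\ell\eta)$. Since $\sqrt n\,\ell\eta=\ell^2n^{1/4}$, (9) becomes
$$X_{\lceil n/2+nh\rceil}=\tfrac14n+\tfrac14\sqrt n\,W(1)+H(h)+O(\ell^2n^{1/4}).$$
Maximizing over $|h|\le\eta$ yields
$$X^*=\tfrac14n+\tfrac14\sqrt n\,W(1)+\tfrac12n^{1/3}V_n+O(\ell^2n^{1/4}).\tag{10}$$

By (9) and (10), $|R|+\max_m|R_m|=O(n^{1/4}\log^4n)$ outside a negligible event. On the whole space, this variable has $L^{2p}$ norm at most polynomial in $n$. Indeed, $0\le X_m\le n$, the variables $W(1)$ and $Z(m/n)$ are centred Gaussians of variance at most $1$, and $V$ has all moments. By Cauchy–Schwarz, the negligible event contributes $o(1)$ to the $L^p$ norm. This proves Theorem 2. ∎

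## 4. Proof of Theorem 1

**(a)** By (2), $n^{-1/2}(X^*-n/4)-\frac14W(1)\to0$ in every $L^p$, and $\frac14W(1)\sim N(0,1/16)$.

**(b)** We have $Z(\frac12)=\frac14W(1)$, and $Z(\lceil n/2\rceil/n)-Z(\frac12)$ is a centred Gaussian of variance $O(1/n)$. Subtracting (1) at $m=\lceil n/2\rceil$ from (2) therefore gives
$$\bigl\|X^*-X_{\lceil n/2\rceil}-\tfrac12n^{1/3}V_n\bigr\|_p=O(n^{1/4}\log^4n).$$
Since $V_n$ has the law of $V$, this proves the convergence in (b), with all moments, and the first formula for the mean. Taking expectations in (2) proves (3), and hence the second formula.

**(c)** By (1) and the uniform continuity of $Z$,
$$\sup_{0\le t\le1}\Bigl|n^{-1/2}\bigl(X_{\lfloor nt\rfloor}-nt(1-t)\bigr)-Z(t)\Bigr|\to0$$
in probability. This implies convergence in distribution in $D[0,1]$. ∎

**Asymptotic independence.** By Step 3, with probability tending to one, $V_n=2n^{-1/3}\max_{|h|\le\eta}H(h)$. The right side depends only on increments of $W$ after time $1-8\eta$, so it is independent of $W(1-8\eta)$. Also $W(1-8\eta)-W(1)\to0$ in probability. Hence the variables in (a) and (b) converge jointly to independent limits.
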